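\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\rn{\mathbb R^n}
\newcommand\z{\mathbb Z}
\newcommand\ph{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\M{\mathcal M}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cO{\mathcal O}
\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}
\newcommand\bt{\mathbf t}

\title[Fine topologies]{Fine topologies for Besov and Triebel--Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Besov and Triebel--Lizorkin spaces have a fine topology, that is, a topology with the Kellogg property in which the functions of the space are continuous quasieverywhere. On a doubling metric measure space, a Wiener criterion defines such a topology for every Haj\l asz--Triebel--Lizorkin space with $0<s<1$ and $0<p<\infty$. In contrast, a Besov space with $0<p,q<\infty$ and $p\ne q$ that contains unbounded functions has no Wiener criterion of any form: no fine topology for it has a measurable thinness relation. This holds on $\rn$ and on every complete Ahlfors regular space. On $\rn$, $n\ge2$, there is no bi-Lipschitz invariant fine topology either. Under the continuum hypothesis, nonmeasurable fine topologies exist.
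\end{abstract}

\maketitle

\section{Introduction}

The precise representative of a function in $W^{1,p}(\rn)$, $1<p\le n$, is continuous at quasievery point $x$, provided that one disregards a set $E$ which is thin at $x$ in the sense of the Wiener criterion
\begin{equation}\label{wiener}
\int_0^1\Big(\frac{C_{1,p}(E\cap B(x,r))}{r^{n-p}}\Big)^{1/(p-1)}\,\frac{dr}r<\infty .
\end{equation}
Little is lost in this way: by the Kellogg property, the points of $E$ at which $E$ is thin form a set of capacity zero. These two facts turn the global notion of quasicontinuity into pointwise continuity in a topology, the fine topology. The linear theory goes back to Cartan and Choquet, see \cite{Ch}, and Fuglede \cite{Fu} studied the compatibility of a topology with a general capacity. Hedberg and Wolff \cite{HW} proved the Kellogg and Choquet properties for Bessel potential spaces and deduced spectral synthesis in Sobolev spaces for all $1<p<\infty$, see also \cite{AH}. First order spaces on metric spaces with a Poincar\'e inequality are treated in \cite{BBL} and \cite{L}.

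In this paper, we ask whether such a theory exists for the Haj\l asz--Besov spaces $N^s_{p,q}(X)$ and the Haj\l asz--Triebel--Lizorkin spaces $M^s_{p,q}(X)$ of \cite{KYZ}, where $X$ is a metric space with a doubling measure $\mu$. For $X=\rn$ and $0<s<1$, they are the usual spaces defined by differences \cite{GKZ}. Let $\cF$ be one of these spaces and let $C_\cF$ be its capacity. Heikkinen, Koskela and Tuominen \cite{HKT} proved that the medians $m_u(B(x,r))$ of a function $u\in\cF$ converge quasieverywhere and that
\[
u^*(x)=\limsup_{k\to\infty}m_u(B(x,2^{-k}))
\]
is a quasicontinuous representative of $u$. Medians do not see sets of measure zero, and a fine topology is the tool that would describe $u^*$ near a given point along such sets.

\begin{definition}\label{def fine}
Let $\tau$ be a topology on $X$ that contains the metric topology. A set $E$ is \emph{thin} at $x$ if $x$ has a $\tau$-neighbourhood $U$ such that $U\cap E\subset\{x\}$ and $C_\cF(U\cap E)=0$. We call $\tau$ a \emph{fine topology for} $\cF$ if
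\begin{itemize}
\item[(F)] for every $u\in\cF$, the function $u^*$ is finite and $\tau$-continuous at quasievery point;
\item[(K)] $C_\cF(\{x\in E: E\text{ is thin at }x\})=0$ for every $E\subset X$.
\end{itemize}
Let $\cK(X)$ be the space of nonempty compact subsets of $X$ with the Hausdorff metric. We call $\tau$ \emph{measurable} if $\{(x,L): L\text{ is thin at }x\}$ is a universally measurable subset of $X\times\cK(X)$.
\end{definition}

Measurability asks very little. Any test such as \eqref{wiener}, with any exponent and any normalization, defines a Borel set of pairs $(x,L)$.

Our main result is that, apart from trivial cases, Besov spaces have no such topology off the diagonal $p=q$.

\begin{theorem}\label{thm besov}
Let $X$ be complete and Ahlfors $Q$-regular, and let $0<s<1$ and $0<p,q<\infty$. Then $N^s_{p,q}(X)$ has a measurable fine topology if and only if
\[
p=q,\qquad\text{or}\quad sp>Q,\qquad\text{or}\quad sp=Q\text{ and }q\le1 .
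\]
\end{theorem}

In the last two cases, all functions of the space are continuous. In the Euclidean setting, the obstruction persists for higher smoothness, and measurability can be traded for a geometric assumption which the classical fine topologies satisfy.

\begin{theorem}\label{thm rn}
Let $0<p,q<\infty$, $p\ne q$ and $s>n\max\{0,1/p-1\}$. Assume that $sp<n$, or that $sp=n$ and $q>1$. Then no fine topology for $B^s_{p,q}(\rn)$ is measurable. If $n\ge2$, then no fine topology for $B^s_{p,q}(\rn)$ is invariant under the bi-Lipschitz homeomorphisms of $\rn$.
\end{theorem}

Both theorems follow from Theorem \ref{thm thin}, which excludes every monotone measurable notion of thinness with weak forms of (F) and (K), whether or not it comes from a topology.

The size of sets of Besov capacity zero has been studied in depth by Adams \cite{A1}, \cite{A2} and Netrusov \cite{N1}, \cite{N2}, \cite{N3}, and in metric spaces in \cite{Nu} and \cite{KM}. We know of no earlier result, positive or negative, on fine topologies for $p\ne q$. It is clear from Netrusov's work that spreading a cover over many scales makes it cheaper if $q>p$ and more expensive if $q<p$. We use this effect to build Cantor sets of two kinds, with one scale and with many scales at each step of the construction. From a single point, only one scale per step is visible. As a result, (K) applied to one kind forces a certain configuration to be thick, while (F) applied to the other kind forces the same configuration to be thin.
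\medskip

Our next result gives the positive part of Theorem \ref{thm besov}, since $N^s_{p,p}=M^s_{p,p}$. It covers the whole Triebel--Lizorkin scale and needs only the doubling condition. Let $C_{\cF,k}$ be the capacity associated with the rescaled norm $2^{ks}\|u\|_{L^p}+\|u\|_{\dot\cF}$, and put
\[
\omega_k(E,x)=\frac{C_{\cF,k}\big(E\cap\overline B(x,2^{-k})\big)}{2^{ksp}\mu(B(x,2^{-k}))},\qquad k\ge0 .
\]

\begin{theorem}\label{thm TL}
Let $\cF=M^s_{p,q}(X)$, where $0<p<\infty$ and either $0<s<1$, $0<q\le\infty$, or $s=1$, $q=\infty$. Then $\cF$ has a measurable fine topology, independent of $q$, in which $E$ is thin at $x$ if and only if
\begin{equation}\label{criterion}
\sum_{k\ge0}\omega_k(E,x)^{1/(p-1)}<\infty\quad(p>1),\qquad
\lim_{k\to\infty}\omega_k(E,x)=0\quad(p\le1).
\end{equation}
The Choquet property holds as well: for every $E\subset X$ and $\eps>0$, the points at which $E$ is thin lie in an open set $G$ with $C_\cF(E\cap G)<\eps$.
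\end{theorem}

For $X=\rn$ and $1<p,q<\infty$, this is the theorem of Hedberg and Wolff, because the capacity is then comparable to the Bessel capacity \cite[Section 4.4]{AH}. See \cite{BBK} for its role in nonlocal equations. Our proof passes to a tree. For $p>1$, it rests on the recursion for tree capacities and the Wiener test on trees, for which see \cite{ARSW}, \cite{AL} and \cite{CL}.
\medskip

Finally, measurability cannot simply be dropped from Theorem \ref{thm besov}.

\begin{theorem}\label{thm CH}
Assume the continuum hypothesis. If $X$ is complete, $0<s<1$ and $0<p,q<\infty$, then $N^s_{p,q}(X)$ has a fine topology.
\end{theorem}

Section \ref{sec prelim} contains the definitions and the results that we quote. In Section \ref{sec discrete}, we express the capacities in terms of dyadic cubes, and in Section \ref{sec TL} we prove Theorem \ref{thm TL}. The Cantor sets are constructed in Section \ref{sec cantor} and are used in Section \ref{sec non} to prove Theorems \ref{thm besov} and \ref{thm rn}. The last section is devoted to Theorem \ref{thm CH}.

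\section{Preliminaries}\label{sec prelim}

\subsection{Basic assumptions}
Throughout, $\mu$ is a Borel regular measure on a metric space $(X,d)$ with $0<\mu(B(x,2r))\le C\mu(B(x,r))<\infty$ for all balls. We write $\overline B(x,r)=\{y:d(x,y)\le r\}$. The space is \emph{Ahlfors $Q$-regular}, $Q>0$, if $\mu(B(x,r))\approx r^Q$ for $x\in X$ and $0<r\le1$. Here and below, the constants $c$, $C$ and those implicit in $\approx$ depend only on $X$ and on the fixed parameters. Topological terms without the prefix $\tau$ refer to the metric. A set is \emph{universally measurable} if it is measurable for the completion of every finite Borel measure.

We will use the standard inequality
\begin{equation}\label{summing}
\sum_k\Big(\sum_l\eta^{|k-l|}c_l\Big)^\gamma\le C(\eta,\gamma)\sum_lc_l^\gamma,
\qquad c_l\ge0,\ 0<\eta<1,\ 0<\gamma<\infty .
\end{equation}

\subsection{Function spaces and capacity}
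A sequence $(g_k)_{k\in\z}$ of nonnegative measurable functions is a \emph{fractional $s$-gradient} of $u$ if, outside a set of measure zero,
\[
|u(x)-u(y)|\le d(x,y)^s(g_k(x)+g_k(y))\quad\text{whenever }2^{-k-1}\le d(x,y)<2^{-k}.
\]
Let $\|\cdot\|_*$ be the norm of $l^q(L^p)$ if $\cF=N^s_{p,q}$ and that of $L^p(l^q)$ if $\cF=M^s_{p,q}$; quasinorms are also called norms. Then $\|u\|_{\dot\cF}$ is the infimum of $\|(g_k)\|_*$ over the fractional $s$-gradients of $u$, and $\cF$ consists of the functions $u\in L^p(X)$ with $\|u\|_{\dot\cF}<\infty$. Unless stated otherwise, $0<s<1$ and $0<p,q<\infty$, or $\cF=M^s_{p,\infty}$ with $0<s\le1$ and $0<p<\infty$.

For $j\ge0$, put $\|u\|_{\cF,j}=2^{js}\|u\|_{L^p}+\|u\|_{\dot\cF}$ and
\[
C_{\cF,j}(E)=\inf\big\{\|u\|_{\cF,j}^p: u\ge1\text{ in a neighbourhood of }E\big\}.
\]
Then $C_{\cF,j}\approx C_{\cF,j+1}$. The capacity of $\cF$ is $C_\cF=C_{\cF,0}$. Sets of capacity zero are called \emph{polar}, and \emph{quasieverywhere} means outside a polar set. A function is \emph{quasicontinuous} if it is finite and continuous when restricted to the complements of open sets of arbitrarily small capacity. By \cite[Lemma 6.4]{HKT}, the set function $C_\cF^{\min\{1,q/p\}}$ is countably subadditive up to a constant. In particular, countable unions of polar sets are polar.

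\subsection{Medians}
The median of $u$ over a ball $B$ is
\[
m_u(B)=\inf\big\{h\in\mathbb R:\mu(\{x\in B:u(x)>h\})<\mu(B)/2\big\}.
\]
The function $u^*$ is Borel, and $u^*\ge u$ everywhere if $u$ is lower semicontinuous. If $u\in\cF$, then $u^*$ is quasicontinuous by \cite[Theorem 1.2]{HKT}.

Put $\M_0f=(\M|f|^{p_0})^{1/p_0}$, where $p_0=\min\{1,p,q\}/2$ and $\M$ is the Hardy--Littlewood maximal operator. By \cite[Lemma 3.3]{HKT}, there is $\eps_0>0$ such that, if $(g_l)$ is a fractional $s$-gradient of $u$, then
\begin{equation}\label{pointwise}
|u(x)-m_u(B(y,2^{-k}))|\le C2^{-ks}\sum_{l\in\z}2^{-|l-k|\eps_0}\M_0g_l(x)
\end{equation}
for almost every $x\in B(y,2^{-k+1})$. Moreover, for every $\eps>0$,
\begin{equation}\label{maximal}
\Big\|\Big(\sum_{l\in\z}2^{-|l-k|\eps}\M_0f_l\Big)_k\Big\|_*\le C(\eps)\,\|(f_k)\|_* .
\end{equation}
This is \cite[Lemma 7.5]{HKT} if $q<\infty$, and it follows from the maximal theorem if $q=\infty$.

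\subsection{Dyadic cubes}
A \emph{dyadic system} $\cD=\bigcup_{k\ge0}\cD_k$ is a nested sequence of countable Borel partitions of $X$ such that each cube $R\in\cD_k$ satisfies
\[
B(z_R,c2^{-k})\subset R\subset B(z_R,2^{-k})
\]
for some point $z_R$. Cubes of different generations $k$ are regarded as different, and a cube counts among its own ancestors and descendants. The parent of $R$ is $\widehat R$, and $R_k(x)$ is the cube of $\cD_k$ that contains $x$. By \cite[Theorem 4.1]{HK}, after repeating and renumbering generations, there are an integer $k_0$ and finitely many dyadic systems such that, for every $x$ and $k\ge0$,
\begin{equation}\label{adjacent}
\overline B(x,2^{-k-k_0})\subset R_k(x)\quad\text{in at least one of the systems.}
\end{equation}

\section{Discrete capacities}\label{sec discrete}

In this section, we replace functions by sequences. In $\rn$, this approach to capacities, and the resulting independence of the Triebel--Lizorkin capacity of $q$, are well known; see \cite{N1} and \cite[Chapter 4]{AH}.

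Fix a dyadic system. A \emph{sequence} is a family $a=(a_R)_{R\in\cD}$ of nonnegative numbers. We write
\[
a_k=\sum_{R\in\cD_k}a_R\chi_R,\qquad Sa=\sum_{k\ge0}a_k,\qquad \|a\|_\cF=\|(2^{ks}a_k)_{k\ge0}\|_* .
\]
With the weights $w_R=2^{ksp}\mu(R)$, $R\in\cD_k$, we have
\begin{equation}\label{seq norm}
\|a\|_{N^s_{p,q}}^q=\sum_{k\ge0}\Big(\sum_{R\in\cD_k}w_Ra_R^p\Big)^{q/p}.
\end{equation}

\begin{lemma}\label{discrete}
Let $j\ge0$.
\begin{itemize}
\item[(a)] If $a_k=0$ for $k<j$ and $\|a\|_\cF<\infty$, then there is a lower semicontinuous $u\ge Sa$ with $\|u\|_{\cF,j}\le C\|a\|_\cF$. If $s=1$, then $\|a\|_\cF$ is to be replaced here by $\|a\|_{M^1_{p,1}}$.
\item[(b)] If $u\in\cF$, then there is a sequence $a$ such that $a_k=0$ for $k<j$, $\|a\|_\cF\le C\|u\|_{\cF,j}$, and $Sa\ge1$ in the interior of $\{u\ge1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $R\in\cD_k$, let $\psi_R=(1-2^k\operatorname{dist}(\cdot,R))_+$. Put $u_k=\sum_{R\in\cD_k}a_R\psi_R$, $u=\sum_ku_k$ and $F_k=\M_0(2^{ks}a_k)$. By the doubling condition, the sets $\{\psi_R>0\}$, $R\in\cD_k$, have bounded overlap, and $a_R\le C2^{-ks}F_k$ on $\{\psi_R>0\}$. Hence $u_k\le C2^{-ks}F_k$ and
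\[
|u_k(x)-u_k(y)|\le C\min\{1,2^kd(x,y)\}\,2^{-ks}(F_k(x)+F_k(y)).
\]
The first estimate gives $\|u\|_{L^p}\le C2^{-js}\sup_k\|F_k\|_{L^p}\le C2^{-js}\|a\|_\cF$. By the second one, the functions
\[
g_l=C\sum_k\min\{2^{(l-k)s},2^{(k-l)(1-s)}\}F_k
\]
form a fractional $s$-gradient of $u$. If $s<1$, we conclude by \eqref{maximal}. If $s=1$, we use $g_l\le C\sum_kF_k$ and \eqref{maximal} for $L^p(l^1)$.

(b) For $R\in\cD_k$, let $m_R=m_u(B(z_R,2^{-k}))$. Put $a_R=|m_R|$ if $k=j$ and $a_R=|m_R-m_{\widehat R}|$ if $k>j$. For $x\in R$, the number $a_R$ is at most $|u(x)-m_R|+|u(x)|$ in the first case and $|u(x)-m_R|+|u(x)-m_{\widehat R}|$ in the second. So the norm estimate follows from \eqref{pointwise} and \eqref{maximal}. If $u\ge1$ near $x$, then $Sa(x)\ge m_{R_k(x)}\ge1$ for large $k$.
\end{proof}

If $Sa\ge1$ on $E$ and $u$ is as in (a), then $2u>1$ in a neighbourhood of $E$. Since $\|\cdot\|_*^{\min\{1,p,q\}}$ is countably subadditive, it follows in the Besov case that
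\begin{equation}\label{polar}
E\text{ is polar}\iff Sa=\infty\text{ on }E\text{ for some }a\text{ with }\|a\|_\cF<\infty .
\end{equation}

\begin{remark}\label{rem rn}
Let $\cF=B^s_{p,q}(\rn)$ with $0<p,q<\infty$ and $s>n\max\{0,1/p-1\}$. Define $C_\cF$ by the norm of this space and $\|a\|_\cF$ by \eqref{seq norm}. Then Lemma \ref{discrete} with $j=0$, and hence \eqref{polar}, remain true. Indeed, by the atomic decomposition \cite{FJ}, $\cF$ consists of the sums $\sum_Ra_R\psi_R$ with $\|a\|_\cF<\infty$, where $R$ runs over the usual dyadic cubes of side $2^{-k}\le1$, the function $\psi_R$ is supported in $3R$, and $|\partial^\alpha\psi_R|\le C2^{k|\alpha|}$ for $|\alpha|\le s+1$. The least possible $\|a\|_\cF$ is an equivalent norm, the series converge in $L^1_{\rm loc}$, and no vanishing moments are needed in this range of $s$. Choosing $\psi_R\ge\chi_R$ gives (a).

For (b), the decomposition gives a sequence $a$ with $|u|\le Sa$ almost everywhere and $\|a\|_\cF\le C\|u\|_\cF$. For $R\in\cD_k$, let $a'_R$ be the $L^p$-mean of $\sum_{l\ge k}a_l$ over $R$. Then $a'\ge a$, and $\|a'\|_\cF\le C\|a\|_\cF$ by \eqref{summing}. If $u\ge1$ on $R_k(x)$, then $1\le\sum_{l<k}a_l(x)+a'_k(x)\le Sa'(x)$.
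\end{remark}

For $E\subset X$ and $R_0\in\cD$, let
\[
c_{R_0}(E)=\inf\sum_Rw_Ra_R^p,
\]
where the infimum is over the sequences supported on the descendants of $R_0$ with $Sa\ge1$ on $E\cap R_0$. Clearly $c_{R_0}(E)\le w_{R_0}$. Taking suprema of sequences shows that $c_{R_0}$ is countably subadditive.

\begin{lemma}\label{TL tree}
If $\cF=M^s_{p,q}$, then $C_{\cF,j}(E)\approx\sum_{R\in\cD_j}c_R(E)$ for all $E\subset X$ and $j\ge0$.
\end{lemma}

\begin{proof}
Given a sequence $a$ and $R\in\cD_k$, let $h_R$ be the least integer power of two with $h_R\ge2^{ks}a_R$, and let $h_R=0$ if $a_R=0$. Call $R$ \emph{principal} if $h_R>0$ and $h_R>h_{R'}$ for every other ancestor $R'$ of $R$. Put $\tilde a_R=(1-2^{-s})^{-1}2^{-ks}h_R$ for principal cubes and $\tilde a_R=0$ otherwise.

If $R'\in\cD_l$ and $a_{R'}>0$, then the nearest principal ancestor $R$ of $R'$ satisfies $a_{R'}\le2^{-ls}h_R$. Summing geometric series, we get $Sa\le S\tilde a$. The numbers $h_R$ of the principal cubes containing a point $x$ are distinct powers of two, so
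\[
\|(2^{ks}\tilde a_k(x))_k\|_{l^\gamma}\le C(\gamma)\sup_k2^{ks}a_k(x)\quad\text{for all }0<\gamma\le\infty .
\]
Thus the infimum of $\|a\|^p_{M^s_{p,\gamma}}$ over the sequences with $Sa\ge1$ on $E$ and $a_k=0$ for $k<j$ is independent of $\gamma$, up to constants. For $\gamma=p$, it equals $\sum_{R\in\cD_j}c_R(E)$. Now apply Lemma \ref{discrete}.
\end{proof}

\section{The Wiener criterion for Triebel--Lizorkin spaces}\label{sec TL}

In this section, we prove Theorem \ref{thm TL}, first for one dyadic system. Given $E\subset X$, put $\theta_R=c_R(E)/w_R\in[0,1]$. Let $b_\cD(E)$ be the set of points $x$ at which \eqref{criterion} fails when $\omega_k(E,x)$ is replaced by $\theta_{R_k(x)}$.

\begin{lemma}\label{tree choquet}
Let $E\subset X$.
\begin{itemize}
\item[(a)] $c_{R_0}(b_\cD(E))\le c_{R_0}(E)$ for every cube $R_0$.
\item[(b)] For every $\eps>0$, there is a union $G$ of cubes such that $X\setminus b_\cD(E)\subset G$ and $\sum_{R\in\cD_0}c_R(E\cap G)<\eps$.
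\end{itemize}
\end{lemma}

\begin{proof}
Fix $R_0$. All cubes below are descendants of $R_0$, and $j$ is at least the generation of $R_0$. For (b), we construct unions $G_j(R_0)$ of such cubes with $c_{R_0}(E\cap G_j(R_0))\to0$, in such a way that each $x\notin b_\cD(E)$ lies in $\bigcap_jG_j(R_0)$ for some $R_0$. As $\cD$ is countable, we can then take $G=\bigcup_{R_0}G_{j(R_0)}(R_0)$ with large enough indices $j(R_0)$.

Assume first that $p>1$. Separating the coefficient of $R$ gives
\[
c_R(E)=\min_{0\le t\le1}\Big(w_Rt^p+(1-t)^p\sum_{\widehat{R'}=R}c_{R'}(E)\Big),
\]
and differentiation shows that the minimum is attained at $t_R=\theta_R^{1/(p-1)}$. Let $\pi_R$ be the product of the numbers $1-t_{R'}$ over the ancestors $R'\ne R$ of $R$, and put $a_R=\pi_Rt_R$. By iteration,
\begin{equation}\label{iterate}
c_{R_0}(E)=\sum_{k<j}\sum_{R\in\cD_k}w_Ra_R^p+\sum_{R\in\cD_j}\pi_R^p\,c_R(E).
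\end{equation}
Since $Sa(x)=1-\prod_{R\ni x}(1-t_R)=1$ on $b_\cD(E)\cap R_0$, this proves (a).

Let $a^{(j)}$ agree with $a$ in the generations $k<j$, and let it be $\pi_R$ times an almost optimal sequence for $c_R(E)$ on the descendants of each $R\in\cD_j$. By \eqref{iterate}, we may arrange that $(a^{(j)})_j$ is minimizing for $c_{R_0}(E)$. The admissible sequences form a convex subset of the uniformly convex space $l^p(w)$, so $a^{(j)}$ converges in norm, necessarily to $a$. Hence the last sum in \eqref{iterate} tends to zero. Let $G_j(R_0)$ be the union of the cubes $R\in\cD_j$ with $\pi_R\ge1/2$. Then $c_{R_0}(E\cap G_j(R_0))\to0$. If $x\notin b_\cD(E)$, we choose $R_0\ni x$ so that $\sum_{R\ni x}t_R\le1/2$, and then $x\in G_j(R_0)$ for all $j$.

Assume now that $p\le1$. Let $a$ be admissible for $c_{R_0}(E)$ and let $0<h<1$. The cubes at which the partial sums of $Sa$ first exceed $h$ are disjoint and cover $E\cap R_0$. A given cube $R$ occurs for a set of values $h$ of length at most $\min\{1,a_R\}\le a_R^p$. Integrating in $h$, we find, for each $\eta>0$, a cover of $E\cap R_0$ by disjoint cubes $R^i$ with
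\begin{equation}\label{cover}
\sum_iw_{R^i}\le c_{R_0}(E)+\eta\le\sum_ic_{R^i}(E)+\eta .
\end{equation}
Let $\sigma_j$ be the sum of $w_{R^i}$ over the cubes $R^i$ of generation at least $j$. Then $\sigma_j\to0$.

Let $\gamma>0$, and let $A$ be the set of points $x\in R_0\setminus\bigcup_iR^i$ with $\limsup_k\theta_{R_k(x)}>\gamma$. For $x\in A$, take the first cube $R=R_k(x)$ with $k\ge j$ and $\theta_R>\gamma$. These cubes are disjoint, and $\gamma w_R$ is at most the sum of $w_{R^i}$ over the descendants $R^i$ of $R$. Thus $c_{R_0}(A)\le\sigma_j/\gamma\to0$. As $\gamma$ is arbitrary, $c_{R_0}(b_\cD(E))\le\sum_iw_{R^i}$, and (a) follows.

Finally, let $G_j(R_0)$ be the union of the cubes in $\cD_j$ all of whose ancestors $R$ have $\theta_R\le1/2$. The set $E\cap G_j(R_0)$ is covered by the cubes $R^i$ that have $\theta_{R^i}\le1/2$ or generation at least $j$. By \eqref{cover}, $c_{R_0}(E\cap G_j(R_0))\le2\eta+\sigma_j$. So this quantity tends to zero. If $\theta_{R_k(x)}\to0$, then $x\in\bigcap_jG_j(R_k(x))$ for large $k$.
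\end{proof}

\begin{proof}[Proof of Theorem \ref{thm TL}]
Let $b(E)$ be the set of points at which \eqref{criterion} fails, and let $\cD$ run over the systems in \eqref{adjacent}. Lemma \ref{TL tree}, \eqref{adjacent} and the inclusion $R_{k+1}(x)\subset B(x,2^{-k})$ give
\[
\theta_{R_{k+1}(x)}\le C\omega_k(E,x)\quad\text{and}\quad\omega_{k+k_0}(E,x)\le C\sum_\cD\theta_{R_k(x)} .
\]
Hence $b(E)=\bigcup_\cD b_\cD(E)$, which does not depend on $q$. Clearly $b(E\cup E')=b(E)\cup b(E')$, $b(E)\subset\overline E$, and $b(E)=\emptyset$ if $E$ is polar. By Lemmas \ref{TL tree} and \ref{tree choquet}(a),
\begin{equation}\label{base}
C_{\cF,k}(b(E))\le C\,C_{\cF,k}(E),\qquad k\ge0 .
\end{equation}
Since $b(E)\cap\overline B(x,2^{-k-1})\subset b(E\cap\overline B(x,2^{-k}))$, it follows that $\omega_{k+1}(b(E),x)\le C\omega_k(E,x)$. So $b(b(E))\subset b(E)$, and $E\mapsto E\cup b(E)$ is the closure operator of a topology $\tau$ that contains the metric topology.

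Let $G_\cD$ be the sets given by Lemma \ref{tree choquet}(b), and let $G$ be the interior of their union. Then $C_\cF(E\cap G)\le C\eps$. If $x\notin b(E)$ and $k$ is large, then $R_k(x)\subset G_\cD$ in every system, and so $x\in G$ by \eqref{adjacent}. In particular, $E\setminus b(E)$ is polar.

This gives the Choquet property and (K), once we check that $E$ is thin at $x$ if and only if $x\notin b(E)$. If $U\ni x$ is $\tau$-open and $U\cap E$ is polar, then $b(E)\subset b(X\setminus U)\subset X\setminus U$. Conversely, if $x\notin b(E)$, then $U=\{x\}\cup(X\setminus(E\cup b(E)))$ is $\tau$-open, and $U\cap E$ is contained both in $\{x\}$ and in the polar set $E\setminus b(E)$.

Let $u\in\cF$, and choose sets $E_j$ with $C_\cF(E_j)\to0$ such that $u^*|_{X\setminus E_j}$ is finite and continuous. Then $u^*$ is $\tau$-continuous on the $\tau$-open set $X\setminus(E_j\cup b(E_j))$, and (F) follows from \eqref{base}.

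Lastly, if $L$ is compact and an open set contains $L\cap\overline B(x,r)$, then it contains $L'\cap\overline B(x',r)$ for all $(x',L')$ close to $(x,L)$. So the numerator of $\omega_k(L,x)$ is upper semicontinuous on $X\times\cK(X)$. The denominator is lower semicontinuous, and hence \eqref{criterion} defines a Borel set.
\end{proof}

\section{Cantor sets of positive capacity}\label{sec cantor}

In this section, we construct the two kinds of Cantor sets. We assume that $X$ is complete and Ahlfors $Q$-regular and $\cF=N^s_{p,q}(X)$, or that $X=\rn$, $Q=n$ and $\cF$ is as in Remark \ref{rem rn}. Writing $D=Q-sp$, we also assume that
\begin{equation}\label{range}
p\ne q,\qquad\text{and either}\quad D>0\quad\text{or}\quad D=0,\ q>1 .
\end{equation}
Note that $w_R\approx2^{-kD}$ for $R\in\cD_k$. The sequence $a_{R_k(x)}=1/(k+1)$ and \eqref{polar} show that every point $x$ is polar.

\subsection{A homogeneous tree}
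Let $\delta=2^{-m}$ with $m\ge2$. By Ahlfors regularity, every ball $B(z,r/2)$, $r\le1$, contains $\lambda=\lceil c\delta^{-Q}\rceil$ points at mutual distances at least $4\delta r$. The closed balls of radius $\delta r$ about them lie in $B(z,r)$. We fix $m$ so large that $\rho=\delta^D$ satisfies $\lambda\rho>1$. Starting from a ball of radius one and iterating, we obtain a compact set $Y\subset X$, which we identify with $\{1,\dots,\lambda\}^{\mathbb N}$. In $\rn$, we use the same configuration at each step, up to translation and dilation.

For a word $v$ of length $|v|$, the \emph{cylinder} $[v]$ consists of the points of $Y$ that begin with $v$. The word formed by the first $j$ letters of $x$ is $x|j$. Cylinders of length $j$ have diameters at most $2\delta^j$ and mutual distances at least $2\delta^j$. Hence such a cylinder meets at most $C$ cubes of each generation $k\le m(j+1)$, and a cube of generation $k\ge mj$ meets at most $C$ such cylinders.

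Let $\Gamma$ be the compact group of automorphisms of the rooted tree of words. It acts continuously on $Y$ and permutes the cylinders of each length.

We treat the two cases of \eqref{range} together by setting
\[
\begin{aligned}
P&=p,&\quad\ph(t)&=\rho^t&\quad&\text{if }D>0,\\
P&=\max\{1,p\},&\quad\ph(t)&=t^{-P(1-1/q)}&\quad&\text{if }D=0 .
\end{aligned}
\]
In both cases, $\kappa=1-P/q\ne0$. Let $T=\{2,4,8,\dots\}$.

\begin{lemma}\label{upper}
For $t\in T$, let $\cW_t$ be a set of words of length $t$ with $\ph(t)\,\#\cW_t\le1$. Then there is a sequence $a$ such that $Sa\ge1$ on all the cylinders $[v]$, $v\in\bigcup_t\cW_t$, and
\[
\|a\|_\cF^q\le C\sum_{t\in T}\big(\ph(t)\,\#\cW_t\big)^{q/P}.
\]
\end{lemma}

\begin{proof}
For each $t$, we use only the generations $mt/2<k\le mt$. These ranges are disjoint, so by \eqref{seq norm} we may consider a single $t$. Write $W=\#\cW_t\ge1$.

If $D>0$, put $a_R=1$ for the cubes of generation $mt$ that meet one of the cylinders. Then $\|a\|_\cF^p\le CW\rho^t$.

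If $D=0$ and $p\ge1$, put $a_R=2/(mt)$ for all cubes in the range that meet one of the cylinders. Then $\|a\|_\cF^q\le CW^{q/p}t^{1-q}$.

If $D=0$ and $p<1$, then $W\le t\le mt/2$. We can therefore reserve $l=\lfloor mt/(2W)\rfloor\ge1$ generations for each cylinder, and put $a_R=1/l$ for the cubes of these generations that meet it. Then $\|a\|_\cF^q\le Ctl^{-q}\le CW^qt^{1-q}$.
\end{proof}

\subsection{Pure and mixed sets}
For $i\ge1$, put
\[
N_i=2^{(i-1)^4},\qquad H^0_i=2^{i^2},\qquad H^1_i=2^{i^2}N_i^\kappa .
\]
Let $T_0=\{0\}$ and $r^0(0)=r^1(0)=0$. We choose successively sets $T_i\subset T$ of $N_i$ elements, with $\min T_i>\max T_{i-1}$, and define integers $r^e(t)$ by
\begin{equation}\label{def r}
H^e_i\le\ph(t)\lambda^{r^e(t)}<\lambda H^e_i,\qquad t\in T_i,\ e\in\{0,1\}.
\end{equation}
For fixed $i$ and $t\to\infty$, this formula gives $r^e(t)\to\infty$ and $r^e(t)/t\to\log_\lambda(1/\rho)<1$. Taking $\min T_i$ large, we thus ensure that
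\begin{equation}\label{room}
0<r^e(t)-r^e(t')\le t-t'\quad\text{and}\quad\lambda^{-r^e(t)}\le1/N_{i+1}
\end{equation}
for all $t'\in T_{i-1}$, $t\in T_i$ and $e\in\{0,1\}$.

Let $v$ be a word of length $t'\in T_{i-1}$ and let $t\in T_i$. We denote by $\cO^e(v,t)$ the set of words of length $t$ obtained by appending to $v$ first $r^e(t)-r^e(t')$ arbitrary letters and then only the letter $1$.

Fix $e\in\{0,1\}$, and let $\cV_0$ consist of the empty word. Given $\cV_{i-1}$, we choose a \emph{label} $\sigma(v)\in T_i$ for each $v\in\cV_{i-1}$, and we put
\[
\cV_i=\bigcup_{v\in\cV_{i-1}}\cO^e(v,\sigma(v)),\qquad K=\bigcap_{i\ge1}\bigcup_{v\in\cV_i}[v].
\]
The compact set $K$ carries a probability measure $\nu$ with $\nu([v])=\lambda^{-r^e(|v|)}$ for $v\in\cV_i$. For $x\in K$, let $t_i(x)$ be the length of the word of $\cV_i$ with which $x$ begins. We call $\bt(x)=(t_i(x))_i$ the \emph{type} of $x$, and we write $K_{i,t}=\{x\in K:t_i(x)=t\}$. Two choices will be used.
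\begin{itemize}
\item The \emph{pure set} of a given type $\bt\in\prod_iT_i$ has $e=0$ and $\sigma(v)=t_i$ for all $v\in\cV_{i-1}$. All its points have type $\bt$.
\item The \emph{mixed set} has $e=1$, and its labels are chosen so that
\begin{equation}\label{balanced}
\nu(K_{i,t})\le2/N_i\quad\text{for all }t\in T_i .
\end{equation}
\end{itemize}
To achieve \eqref{balanced}, give each word of $\cV_{i-1}$ in turn a label that has so far received the least mass. This works because each of these words has mass at most $1/N_i$, by \eqref{room} and since $N_1=1$.

\begin{lemma}\label{lower}
Let $K$ be a pure set or the mixed set, let $g\in\Gamma$, and let $Z\subset X$ be polar. Then $gx\notin Z$ for $\nu$-almost every $x$.
\end{lemma}

\begin{proof}
By \eqref{polar}, there is a sequence $a$ with $\|a\|_\cF\le1$ and $Sa=\infty$ on $Z$. For a word $v$ of length $j$, let $A_v$ be the sum of $a_R$ over the cubes of the generations $mj\le k<m(j+1)$ that meet $g[v]$. Then $Sa(gx)\le\sum_jA_{x|j}$. Put
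\[
\alpha_j=\Big(\rho^j\sum_{|v|=j}A_v^P\Big)^{1/P}.
\]
Since either $P=p$, or $P>p$ and $\rho=1$, formula \eqref{seq norm} gives $\sum_j\alpha_j^q\le C$. We have to show that $\sum_jA_{x|j}<\infty$ for $\nu$-almost every $x$.

For $x\in K$ of type $(t_i)$, let $l_i(x)=t_{i-1}+r^e(t_i)-r^e(t_{i-1})$. The branching of step $i$ ends at this length, and $l_i(x)\le t_i<l_{i+1}(x)$. If $x\in K_{i,t}$ and $l_i(x)\le j<l_{i+1}(x)$, then
\[
\nu([x|j])=\lambda^{-r^e(t)-(j-t)_+}\le\ph(t)\lambda^{-(j-t)_+}/H_i^e .
\]
Let $F_i(x)$ be the sum of $A_{x|j}$ over $l_i(x)\le j<l_{i+1}(x)$, and let $\gamma=\min\{1,P\}$. The triangle inequality for $\|\cdot\|_{L^P(\nu)}^\gamma$ gives
\begin{equation}\label{Fi}
\int_{K_{i,t}}F_i^P\,d\nu\le\frac{\beta_t^P}{H_i^e},\quad\text{where}\quad
\beta_t^\gamma=\sum_{j\ge0}\big(\ph(t)\lambda^{-(j-t)_+}\rho^{-j}\big)^{\gamma/P}\alpha_j^\gamma .
\end{equation}

We claim that $\sum_{t\in T}\beta_t^q\le C$. If $D>0$, the expression in parentheses is at most $\eta^{|j-t|}$ with $\eta=\max\{\rho,1/(\lambda\rho)\}<1$, and \eqref{summing} applies. If $D=0$, then $\gamma=\rho=1$ and
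\[
\beta_t\le t^{1/q-1}\Big(C+\sum_{2\le j\le t}\alpha_j\Big).
\]
Let $\xi_h$ be the $l^q$-norm of $(\alpha_j)$ over $2^{h-1}<j\le2^h$. By the H\"older inequality,
\[
\beta_{2^k}\le C2^{-k(1-1/q)}+\sum_{1\le h\le k}2^{(h-k)(1-1/q)}\xi_h ,
\]
and the claim follows from \eqref{summing}, because $q>1$.

By \eqref{Fi} and the Chebyshev inequality,
\begin{equation}\label{cheb}
\nu(\{F_i>2^{-i}\})\le\sum_{t\in T_i}\min\big\{\nu(K_{i,t}),\,2^{iP}\beta_t^P/H_i^e\big\}.
\end{equation}
For a pure set, only one term is nonzero, and the sum is at most $C2^{iP-i^2}$. For the mixed set with $q>P$, the H\"older inequality gives $\sum_{t\in T_i}\beta_t^P\le CN_i^\kappa$, and we get the same bound. For the mixed set with $q<P$, we use \eqref{balanced} and $\min\{A,B\}\le A^{1-q/P}B^{q/P}$. Since $-\kappa q/P=1-q/P$, the sum in \eqref{cheb} is at most
\[
(2/N_i)^{1-q/P}\big(2^{iP-i^2}N_i^{-\kappa}\big)^{q/P}\sum_{t\in T_i}\beta_t^q\le C2^{(iP-i^2)q/P}.
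\]
In every case, the bounds are summable in $i$. By the Borel--Cantelli lemma, $\sum_iF_i<\infty$ $\nu$-almost everywhere.
\end{proof}

\begin{remark}
It is noted in \cite[Section 6]{HKT} that countable subadditivity of the Besov capacity is known only for $p\le q$. Under \eqref{range}, it fails for $q<p$, even up to a constant, as Netrusov's Euclidean estimates suggest. Indeed, then $P=p$ and $\kappa<0$. The mixed set is not polar by Lemma \ref{lower}, but Lemma \ref{upper} and \eqref{def r} give $\sum_{v\in\cV_i}C_\cF([v])\le C\sum_{v\in\cV_i}\ph(|v|)\le CH^1_i\to0$.
\end{remark}

\section{Nonexistence of fine topologies}\label{sec non}

In this section, we prove Theorems \ref{thm besov} and \ref{thm rn} by means of the following stronger statement.

\begin{theorem}\label{thm thin}
Let $X$ and $\cF$ be as in Section \ref{sec cantor}. Suppose that a relation ``$L$ is thin at $x$'' on $X\times\cK(X)$ has the following properties.
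\begin{itemize}
\item[(T1)] If $L$ is thin at $x$ and $L'\subset L$, then $L'$ is thin at $x$.
\item[(T2)] For every $L$, the set $\{x\in L: L\text{ is thin at }x\}$ is polar.
\item[(T3)] For every $u\in\cF$, the following holds at quasievery $x$: if $L$ accumulates at $x$ and $u^*(y)\to\infty$ as $y\to x$ within $L\setminus\{x\}$, then $L$ is thin at $x$.
\end{itemize}
Then the relation is not universally measurable. If $X=\rn$ and $n\ge2$, it is not invariant under bi-Lipschitz homeomorphisms.
\end{theorem}

We first describe the configuration on which (T2) and (T3) disagree. Let $*=0$ if $q>P$ and $*=1$ if $q<P$. For $x\in Y$ and $\bt\in\prod_iT_i$, put $l^*_i=t_{i-1}+r^*(t_i)-r^*(t_{i-1})$ and
\[
L(x,\bt)=\{x\}\cup\bigcup_{i\ge1}L_i(x,\bt),
\]
where
\[
L_i(x,\bt)=\bigcup\big\{[v]: v\in\cO^*(x|t_{i-1},t_i),\ v|l_i^*\ne x|l_i^*\big\}.
\]
In other words, $y\in L_i(x,\bt)$ if and only if $y$ first differs from $x$ at a position in $(t_{i-1},l_i^*]$ and has the letter $1$ at all positions in $(l_i^*,t_i]$. The set $L_i(x,\bt)$ is a nonempty compact subset of $[x|t_{i-1}]\setminus\{x\}$, and it depends only on $t_{i-1}$, $t_i$ and $x|t_i$. Hence $L(x,\bt)$ is compact, accumulates at $x$, and depends continuously on $(x,\bt)$.

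\begin{lemma}\label{orbit}
For all $x,y\in Y$, there is $h\in\Gamma$ such that $hx=y$ and $hL(x,\bt)=L(y,\bt)$ for every $\bt$.
\end{lemma}

\begin{proof}
Let $\pi_j$ be the permutation of the alphabet that interchanges the letters $x_j$ and $y_j$. Put $hx=y$. If $z$ first differs from $x$ at position $j$, put
\[
hz=y_1\cdots y_{j-1}\,\pi_j(z_j)\,z_{j+1}z_{j+2}\cdots .
\]
Then $h\in\Gamma$. The point $hz$ first differs from $y$ at position $j$, and its later letters are those of $z$. So $hL_i(x,\bt)=L_i(y,\bt)$ for all $i$.
\end{proof}

\begin{lemma}\label{dichotomy}
Assume {\rm(T1)--(T3)}. Let $K$ be a pure set or the mixed set, with its index $e$ and its measure $\nu$, and let $g\in\Gamma$. Then, for $\nu$-almost every $x$,
\begin{itemize}
\item[(a)] $gL(x,\bt(x))$ is not thin at $gx$, if $e=*$;
\item[(b)] $gL(x,\bt(x))$ is thin at $gx$, if $e\ne*$.
\end{itemize}
\end{lemma}

\begin{proof}
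(a) Let $x,y\in K$ be distinct, and let $i$ be the first index for which they begin with different words of $\cV_i$. Both words belong to $\cO^*(x|t_{i-1}(x),t_i(x))$, so $y\in L_i(x,\bt(x))$. Thus $K\subset L(x,\bt(x))$. By (T2) and Lemma \ref{lower}, $gK$ is not thin at $gx$ for $\nu$-almost every $x$, and (T1) gives the claim.

(b) Let $i\ge2$. For $t\in T_i$, let $\cW_t$ be the union of the sets $\cO^*(v,t)$ over the words $v\in\cV_{i-1}$ with label $t$. Let $E_i$ be the union of the cylinders of all the words in $\cW_t$, $t\in T_i$. Then
\begin{equation}\label{Li in Ei}
L_i(x,\bt(x))\subset E_i\quad\text{for every }x\in K .
\end{equation}
If $v\in\cV_{i-1}$ has length $t'$, then \eqref{def r} gives
\[
\ph(t)\,\#\cO^*(v,t)=\ph(t)\lambda^{r^*(t)-r^*(t')}
\le\lambda\frac{H_i^*}{H_{i-1}^*}\ph(t')
\le\lambda^2\frac{H_i^*H^e_{i-1}}{H_{i-1}^*}\,\nu([v]).
\]
Summing over the words with label $t$, we obtain
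\begin{equation}\label{count}
\ph(t)\,\#\cW_t\le\lambda^2\frac{H_i^*H^e_{i-1}}{H_{i-1}^*}\,\nu(K_{i,t}).
\end{equation}
If $q>P$, then $K$ is the mixed set. By \eqref{balanced}, the right-hand side of \eqref{count} is at most $2\lambda^22^{i^2}N_{i-1}^\kappa/N_i$ for each of the $N_i$ values of $t$. If $q<P$, then $K$ is pure. The right-hand side then equals $\lambda^22^{i^2}(N_i/N_{i-1})^\kappa$ for one $t$ and vanishes for the others. In both cases,
\[
\Big(\sum_{t\in T_i}\big(\ph(t)\,\#\cW_t\big)^{q/P}\Big)^{P/q}
\le2\lambda^22^{i^2}\Big(\frac{N_{i-1}}{N_i}\Big)^{|\kappa|}
\le2\lambda^22^{\,i^2-|\kappa|(i-2)^3}.
\]

Since $\kappa\ne0$, Lemma \ref{upper}, applied to the sets $g\cW_t$, gives for all large $i$ a sequence $a^{(i)}$ with $Sa^{(i)}\ge1$ on $gE_i$ and $\|a^{(i)}\|_\cF\le2^{-i}$. The sequence $\sum_iia^{(i)}$ has finite norm. By Lemma \ref{discrete}(a), there is a lower semicontinuous $u\in\cF$ such that $u^*\ge u\ge i$ on $gE_i$ for all large $i$.

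Let $x\in K$. Each $L_i(x,\bt(x))$ has positive distance from $x$. So \eqref{Li in Ei} shows that $u^*(y)\to\infty$ as $y\to gx$ within $gL(x,\bt(x))\setminus\{gx\}$. The claim follows from (T3) and Lemma \ref{lower}.
\end{proof}

\begin{lemma}\label{extension}
If $X=\rn$ and $n\ge2$, then every $g\in\Gamma$ extends to a bi-Lipschitz homeomorphism of $\rn$.
\end{lemma}

\begin{proof}
Let $B$ be the closed ball from which the construction of $Y$ starts. The ball of a word $v$ is $B_v=f_v(B)$, where $f_v$ is a dilation by $\delta^{|v|}$ followed by a translation. For each permutation $\pi$ of the alphabet, fix a diffeomorphism $\Phi_\pi$ of $\rn$ that is the identity outside $B$ and translates $B_c$ onto $B_{\pi(c)}$ for every letter $c$. It exists because $n\ge2$: one can shrink the balls $B_c$, move them past each other inside $B$, and expand them again.

Define permutations $\pi_v$ by $g(vc)=g(v)\pi_v(c)$. Let $\Psi_k$ be the identity outside $B$, and put
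\[
\Psi_k=
\begin{cases}
f_{g(v)}\circ\Phi_{\pi_v}\circ f_v^{-1}&\text{on }B_v\setminus\bigcup_cB_{vc},\quad|v|<k,\\
f_{g(v)}\circ f_v^{-1}&\text{on }B_v,\quad|v|=k .
\end{cases}
\]
These formulas agree on the common boundaries and define a homeomorphism of $\rn$. On each of the finitely many pieces, it is bi-Lipschitz with a constant independent of $k$. Splitting line segments, we see that $\Psi_k$ and $\Psi_k^{-1}$ are Lipschitz on $\rn$ with the same constant. The maps $\Psi_k$ converge uniformly to the required extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm thin}]
Suppose that the relation is universally measurable. For a type $\bt$, let $\Theta(\bt)$ be the normalized Haar measure of the set
\[
\{g\in\Gamma: gL(x,\bt)\text{ is thin at }gx\}.
\]
This set is measurable, being the preimage of a universally measurable set under a continuous map. By Lemma \ref{orbit} and the invariance of the Haar measure, $\Theta(\bt)$ does not depend on $x\in Y$.

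Let $K$ be a pure set or the mixed set. The map $(g,x)\mapsto(gx,gL(x,\bt(x)))$ is continuous on $\Gamma\times K$. Hence the Fubini theorem for the completed product measure applies, and Lemma \ref{dichotomy} gives
\[
\int_K\Theta(\bt(x))\,d\nu(x)=
\begin{cases}
0&\text{if }e=*,\\
1&\text{if }e\ne* .
\end{cases}
\]
If $q>P$, the pure sets show that $\Theta(\bt)=0$ for every $\bt$, whereas the integral over the mixed set equals $1$. If $q<P$, the pure sets show that $\Theta(\bt)=1$ for every $\bt$, whereas the integral over the mixed set equals $0$. Both are impossible.

Suppose next that $X=\rn$, $n\ge2$, and that the relation is bi-Lipschitz invariant. Choose a point $x$ of the mixed set at which the conclusion of Lemma \ref{dichotomy} holds for the identity of $\Gamma$. Choose such a point $y$ also in the pure set of type $\bt=\bt(x)$. Exactly one of the statements ``$L(x,\bt)$ is thin at $x$'' and ``$L(y,\bt)$ is thin at $y$'' is then true. This contradicts Lemmas \ref{orbit} and \ref{extension}.
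\end{proof}

\begin{proof}[Proof of Theorems \ref{thm besov} and \ref{thm rn}]
Assume \eqref{range}, and let $\tau$ be a fine topology for $\cF$. Its thinness relation satisfies (T1), and (T2) is a special case of (K). By (F), quasievery $x$ has a $\tau$-neighbourhood $U$ on which $u^*$ is bounded. If $L$ is as in (T3), then $U\cap B(x,r)\cap L=\{x\}$ for small $r$. Since points are polar, $L$ is thin at $x$. Thus Theorem \ref{thm thin} gives Theorem \ref{thm rn} and the necessity in Theorem \ref{thm besov}.

For the sufficiency, the case $p=q$ is contained in Theorem \ref{thm TL}. If $sp>Q$, or if $sp=Q$ and $q\le1$, then
\[
\sup_XSa\le C\sum_{k\ge0}2^{k(Q/p-s)}\|2^{ks}a_k\|_{L^p}\le C\|a\|_\cF .
\]
By Lemma \ref{discrete}(b), the capacities of nonempty sets are bounded away from zero. Hence quasicontinuous functions are continuous, and the metric topology is a fine topology. It is measurable, because a compact set $L$ is thin at $x$ exactly when $x\notin L$.
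\end{proof}

\section{Nonmeasurable fine topologies}\label{sec CH}

In this section, $X$ is complete and $\cF=N^s_{p,q}(X)$, so that closed balls are compact. We combine a form of Fuglede's quasi-Lindel\"of principle \cite{Fu} with a transfinite construction of the kind used for liftings \cite{NS}.

Let $\cU$ be the family of the sets $\{f>0\}$, where $f$ is Borel and quasicontinuous. It contains the open sets and is closed under finite intersections. Let $\cB$ be a countable base of $X$ that contains $\emptyset$ and $X$ and is closed under finite unions.

\begin{lemma}\label{lindelof}
Every family $\cU'\subset\cU$ has a countable subfamily whose union $W$ is such that $U\setminus W$ is polar for every $U\in\cU'$.
\end{lemma}

\begin{proof}
For each $O\in\cB$ and $j\ge1$, select a set $U\in\cU'$ with $C_\cF(O\setminus U)<1/j$, if there is one. Let $W$ be the union of the selected sets.

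Let $U=\{f>0\}\in\cU'$, fix $x_0\in X$, and let $A=\{f\ge1/k\}\cap\overline B(x_0,k)$. Choose an open set $G$ with $C_\cF(G)<1/j$ such that $f|_{X\setminus G}$ is continuous. Then $A\setminus G$ is compact and $U\cup G$ is open, so $A\setminus G\subset O\subset U\cup G$ for some $O\in\cB$. Hence $C_\cF(O\setminus W)<1/j$ and $C_\cF(A\setminus W)\le C/j$. As $j$ and $k$ are arbitrary, $U\setminus W$ is polar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm CH}]
Enumerate $\cU$ as $(U_\alpha)$ and the Borel sets as $(W_\alpha)$, where $\alpha$ runs over the countable ordinals. For a finite set $A$ of indices, put $U_A=\bigcap_{\alpha\in A}U_\alpha$. Let $Z_\alpha$ be the union of those sets
\[
(O\cap U_A)\setminus W_\beta,\qquad O\in\cB,\quad A\subset[0,\alpha],\quad\beta\le\alpha,
\]
that are polar. The union is countable, so $Z_\alpha$ is polar. Put $V_A=\bigcap_{\alpha\in A}(U_\alpha\setminus Z_\alpha)$, and let $\tau$ be the topology with the base $\{O\cap V_A\}$. It contains the metric topology, since $A$ may be empty.

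If $u\in\cF$, the preimages under $u^*$ of the open intervals with rational endpoints are countably many sets $U_\alpha$. The function $u^*$ is $\tau$-continuous at each point where it is finite and which lies in none of the corresponding sets $Z_\alpha$. This gives (F).

To prove (K), let $E_0$ be the set of points of $E$ at which $E$ is thin. For $x\in E_0$, the set $\{x\}$ is polar, and there is a basic set with $E\cap O_x\cap V_{A_x}=\{x\}$. Hence $E\cap O_x\cap U_{A_x}$ is polar. Lemma \ref{lindelof}, applied to the sets $O_x\cap U_{A_x}$, gives a Borel set $W_\beta$ such that $E\cap W_\beta$ and all the sets $(O_x\cap U_{A_x})\setminus W_\beta$ are polar.

If $A_x\ne\emptyset$ and $\alpha=\max A_x\ge\beta$, then $(O_x\cap U_{A_x})\setminus W_\beta\subset Z_\alpha$ and $x\notin Z_\alpha$, so $x\in W_\beta$. The remaining points of $E_0$ have $A_x\subset[0,\beta)$. There are only countably many of them, because the pair $(O_x,A_x)$ determines $x$. Thus $E_0$ is polar.
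\end{proof}

\end{document}
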